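\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\PP}{\mathbf{P}^1}
\newcommand{\half}{\tfrac12}

\title{The matrix model for the stationary Gromov--Witten theory\\ of $\PP$ from the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alexandrov proved that the extended stationary Gromov--Witten generating function of $\PP$ is the asymptotic expansion of a Kontsevich-type matrix integral. We derive this directly from the Okounkov--Pandharipande sum over partitions, without any theory of integrable hierarchies. Summing the residues of one rational function shows that inserting $1+\Tr e^{-Y}$ in the integral amounts to adding a box to a partition. This evaluates the integral exactly in each degree, and Stirling's formula finishes the proof. The same argument proves the version relative to one point.
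\end{abstract}

\section{Introduction}

\subsection{The theorem}

Let $\langle\cdots\rangle_{g,d}$ denote the connected descendant Gromov--Witten invariants of $\PP$, and let $\omega$ be the point class. The extended stationary generating function is
\[
\tau=\exp\sum_{g,d\ge0}\hbar^{2g-2}q^d
\Big\langle \exp\Big(\theta\,\tau_0(1)+\sum_{k\ge0}t_k\,\tau_k(\omega)\Big)\Big\rangle_{g,d}.
\]
In \cite{A} the variables $t_k$ and $\theta$ are called $t_k^\omega$ and $t_0^1$. By the dimension constraint, the coefficient of each monomial in $q,t_0,t_1,\dots$ is a polynomial in $\theta$ and $\hbar^{\pm1}$. So we may give them arbitrary values $\theta\in\mathbb C$ and $\hbar>0$.

Put $\Delta(a)=\prod_{i<j}(a_j-a_i)$. Write an $N\times N$ Hermitian matrix as $Y=U\diag(y)U^\dagger$, with $y\in\mathbb R^N$ and $U$ unitary, and let $dU$ be the Haar probability measure. The measure used in \cite{A} is
\[
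d\rho(Y)=\frac{\Delta(y)\,\Delta(e^{y})}{(2\pi)^{N/2}\prod_{k=1}^N k!}\;dU\prod_{i=1}^N e^{-\frac{N-1}{2}y_i}\,dy_i .
\]
For $\Lambda=\diag(\lambda_1,\dots,\lambda_N)$ with all $\lambda_j>0$, set
\begin{equation}\label{M}
M=\frac{e^{\frac1\hbar\Tr((\theta-\Lambda)\log\Lambda+\Lambda)+\frac{q}{\hbar^2}}}{\hbar^{N^2/2}}
\int d\rho(Y)\,e^{\frac1\hbar\Tr\left(Y\Lambda-e^Y+qe^{-Y}+(N\hbar/2-\theta)Y\right)} .
\end{equation}
The integral diverges for $q>0$. As in \cite{A}, it is expanded in powers of $q$ and integrated term by term. Numerical values of $q$ are treated in Section~\ref{numq}.

Let $\lambda_{\min}=\min_j\lambda_j$. For a function $F(\Lambda)$ and a formal power series $G$ in $\lambda_1^{-1},\dots,\lambda_N^{-1}$, we write $F\sim G$ if, for every $K$, the function $F$ differs from the part of $G$ of total degree less than $K$ by $O(\lambda_{\min}^{-K})$ as $\lambda_{\min}\to\infty$. This relation respects finite sums and products.

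\begin{theorem}[{\cite[Theorem 1]{A}}]\label{main}
For all $N\ge1$ and $d\ge0$, the coefficient $[q^d]M$ is an absolutely convergent integral when $\lambda_{\min}$ is large, and
\[
[q^d]\,M\ \sim\ [q^d]\,\tau\,\big|_{\,t_k=\hbar\,k!\,\Tr\Lambda^{-k-1}} .
\]
\end{theorem}

Since $N$ is arbitrary, these expansions determine $\tau$ completely.

\subsection{Earlier work}

A model of this kind was proposed in \cite{ADKMV}. I know of two earlier proofs.

Alexandrov \cite{A} starts from the operator formula of Okounkov and Pandharipande \cite{OP2} and uses their dressing operator to write $\tau$ as a KP tau-function. He transfers that operator to the Sato Grassmannian and solves the conjugation equation that it satisfies, fixing the ambiguity by comparison with degree zero. This gives integral formulas for a basis of the point of the Grassmannian. The determinant formula for KP tau-functions and the Harish-Chandra--Itzykson--Zuber (HCIZ) formula then give \eqref{M}.

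Independently, Bertola and Ruzza \cite{BR} proved a determinantal form of the case $\theta=0$. They start from the $n$-point formulas of Dubrovin, Yang and Zagier \cite{DYZ}, and use a Riemann--Hilbert problem, isomonodromic tau-functions and Schlesinger transformations. Using a lemma of Lazag, they also obtain their determinant as a scaling limit of averages in the Charlier ensemble.

There are several related results. Dunin-Barkowski, Mulase, Norbury, Popolitov and Shadrin \cite{DMNPS} derived the quantum curve from a one-variable sum over partitions. Yang and Zhou \cite{YZ} computed the KP affine coordinates of the stationary sector. Borodin, Olshanski and Strahov \cite{BOS} proved determinantal identities for averages of analogues of characteristic polynomials over random partitions.

\subsection{What is new}

Theorem~\ref{main} is Alexandrov's; the contribution here is the proof. It keeps the two ends of his argument, namely the Okounkov--Pandharipande formula and the HCIZ formula. The integrable-systems argument between them is replaced by Lemma~\ref{box}, which is the residue theorem for one rational function. No fermions, dressing operators, Sato Grassmannian, KP or Toda equations, Riemann--Hilbert problems, orthogonal polynomials or scaling limits are used.

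The proof also gives more than an expansion: Proposition~\ref{exact} evaluates $[q^d]M$ exactly, as a sum over the partitions of $d$. The whole proof is in Section~\ref{proof}. Section~\ref{complements}, which is not needed for Theorem~\ref{main}, treats numerical $q$ and the relative theorem \cite[Theorem 2]{A}.

The method has precedents. For $N=0$, Lemma~\ref{box} says that Kerov's transition measure has total mass one, and our rational function is the Cauchy transform of that measure \cite{K}. Similar residue sums prove the hook length formula \cite{GN} and kernel identities for Ruijsenaars operators \cite{KNS}. Plancherel averages are computed by repeatedly adding boxes in \cite{HX}. Section~\ref{gw} is an $N$-variable form of a reduction made in \cite{DMNPS}, and Stirling's series is used for the degree zero term in \cite{A}.

\section{Notation and quoted results}

Throughout,
\[
Q=q/\hbar^2,\qquad n=\theta/\hbar,\qquad w_j=\lambda_j/\hbar,\qquad z_j=w_j-n,\qquad Z=\diag(z_1,\dots,z_N).
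\]
For a partition $\mu$ with $\ell(\mu)$ nonzero parts, put $x_i=\mu_i-i+\half$ for $i\ge1$. Let $\dim\mu$ be the number of ways to build $\mu$ from $\varnothing$ by adding one box at a time, and put $f_\mu=\dim\mu/|\mu|!$. With $B_k$ the Bernoulli polynomials, define
\begin{align}
p_k(\mu;n)&=\sum_{i\ge1}\Big[(n+x_i)^k-(n-i+\half)^k\Big]+\frac{B_{k+1}(n+\half)}{k+1}\qquad(k\ge0),\label{pk}\\
\Gamma_\mu(u)&=\Gamma(u+\half)\prod_{i\ge1}\frac{u+i-\half}{u-x_i}
=\frac{\Gamma(u+L+\half)}{\prod_{i=1}^L(u-x_i)}\qquad(L\ge\ell(\mu)).\label{Gmu}
\end{align}
Only the indices $i\le\ell(\mu)$ contribute to the infinite sum and the infinite product.

We use two facts from Gromov--Witten theory. The first is the formula of Okounkov and Pandharipande \cite{OP1,OP2} for the disconnected stationary invariants:
\begin{equation}\label{OP}
\Big\langle\prod_i\tau_{k_i}(\omega)\Big\rangle^\bullet_d
=\sum_{|\mu|=d}f_\mu^2\prod_i\frac{p_{k_i+1}(\mu;0)}{(k_i+1)!},
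\qquad\text{where } 2g-2=\sum_ik_i-2d .
\end{equation}
They write the constant $B_{k+1}(\half)/(k+1)$ as $(1-2^{-k})\zeta(-k)$. Formula \eqref{OP} is the nonequivariant stationary case of the operator formula from which \cite{A} starts. The second fact is the string equation
\begin{equation}\label{string}
\frac{\partial\tau}{\partial\theta}=\Big(\frac{\theta t_0}{\hbar^2}+\sum_{k\ge0}t_{k+1}\frac{\partial}{\partial t_k}\Big)\tau .
\end{equation}

We also use three classical formulas. Frobenius's dimension formula \cite[Ch.~I]{Mac} says that
\begin{equation}\label{frob}
f_\mu=\frac{\prod_{1\le i<k\le L}(x_i-x_k)}{\prod_{i=1}^L\Gamma(x_i+L+\half)}\qquad(L\ge\ell(\mu)).
\end{equation}
The HCIZ formula \cite{IZ} says that
\begin{equation}\label{hciz}
\int dU\,e^{\Tr(U\diag(y)U^\dagger Z)}=\Big(\prod_{k=1}^{N-1}k!\Big)\frac{\det(e^{y_iz_j})}{\Delta(y)\Delta(z)} .
\end{equation}
Stirling's series \cite[(5.11.8)]{DLMF}, combined with $B_k(1-a)=(-1)^kB_k(a)$, says that for fixed $n\in\mathbb C$ and $w\to+\infty$,
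\begin{equation}\label{stirling}
\frac{\Gamma(w-n+\half)}{\sqrt{2\pi}\,w^{w-n}e^{-w}}\sim\exp\sum_{k\ge1}\frac{B_{k+1}(n+\half)}{k(k+1)\,w^k}.
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Adding a box}

Let $e_j$ be the $j$th unit vector. Define meromorphic functions of $z=(z_1,\dots,z_N)$, and a difference operator acting on such functions, by
\[
A_\mu(z)=f_\mu\,\Delta(z)\prod_{j=1}^N\Gamma_\mu(z_j),\qquad (DF)(z)=\sum_{j=1}^NF(z-e_j).
\]

\begin{lemma}\label{box}
We have $(1+D)A_\mu=\sum_\nu A_\nu$, where $\nu$ runs over the partitions obtained by adding one box to $\mu$.
\end{lemma}

\begin{proof}
Fix $L>\ell(\mu)$ and take $z$ generic. By \eqref{Gmu} and \eqref{frob}, the function attached to any partition with at most $L$ parts is
\begin{equation}\label{Axz}
A(x;z)=\frac{\Delta(z)\prod_{i<k}(x_i-x_k)}{\prod_{i,j}(z_j-x_i)}\cdot
\frac{\prod_j\Gamma(z_j+L+\half)}{\prod_i\Gamma(x_i+L+\half)},
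\end{equation}
evaluated at its coordinates $x=(x_1,\dots,x_L)$. Let $x$ be the coordinates of $\mu$, and consider
\[
R(u)=\frac1{u+L-\half}\;\prod_{i=1}^L\frac{u-x_i}{u-x_i-1}\;\prod_{j=1}^N\frac{u-z_j-1}{u-z_j}.
\]
Since $x_L=-L+\half$, the first denominator cancels against $u-x_L$. So the only possible poles are simple poles at the points $x_i+1$ and $z_j$. Comparison with \eqref{Axz} gives
\begin{align*}
\Res_{u=x_i+1}R&=\frac1{x_i+L+\half}\prod_{k\ne i}\frac{x_i+1-x_k}{x_i-x_k}\prod_j\frac{z_j-x_i}{z_j-x_i-1}
=\frac{A(x+e_i;z)}{A(x;z)},\\
\Res_{u=z_j}R&=\frac{-1}{z_j+L-\half}\prod_i\frac{z_j-x_i}{z_j-1-x_i}\prod_{l\ne j}\frac{z_j-1-z_l}{z_j-z_l}
=-\frac{A(x;z-e_j)}{A(x;z)}.
\end{align*}
As $R(u)=u^{-1}+O(u^{-2})$ at infinity, these residues sum to $1$. Hence
\[
\sum_{i=1}^L A(x+e_i;z)=(1+D)A_\mu(z).
\]
If adding a box to row $i$ gives a partition $\nu$, the $i$th term is $A_\nu(z)$. Otherwise $x_i+1=x_{i-1}$, and the term is zero.
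\end{proof}

Apply the lemma $d$ times, starting from $\varnothing$. Each partition $\mu$ of $d$ is reached $\dim\mu$ times, so
\begin{equation}\label{iter}
\frac{(1+D)^d}{d!}A_\varnothing=\sum_{|\mu|=d}f_\mu A_\mu .
\end{equation}

\subsection{The matrix integral}\label{integral}

\begin{proposition}\label{exact}
If $\Re z_j>d-\half$ for all $j$, then the integral $[Q^d]M$ converges absolutely, and
\begin{equation}\label{exactf}
[Q^d]\,M=\sum_{|\mu|=d}f_\mu^2\prod_{j=1}^N\frac{\Gamma_\mu(w_j-n)}{\sqrt{2\pi}\,w_j^{w_j-n}e^{-w_j}} .
\end{equation}
\end{proposition}

\begin{proof}
The measure $d\rho$ is invariant under scalar shifts of $Y$. Replacing $Y$ by $Y+\log\hbar$ in \eqref{M} cancels all powers of $\hbar$ and gives
\begin{equation}\label{shifted}
M=\prod_j\big(w_j^{-z_j}e^{w_j}\big)\int d\rho(Y)\,e^{\Tr((Z+N/2)Y-e^Y)}\,e^{Q(1+S)},\qquad S=\Tr e^{-Y}.
\end{equation}
We have $\Tr ZY=\sum_iy_i(U^\dagger ZU)_{ii}$, and each $(U^\dagger ZU)_{ii}$ is a convex combination of the $z_j$. So the coefficient of $Q^d$ in the integrand, including the density of $d\rho$, decays exponentially as any $y_i\to-\infty$ and doubly exponentially as any $y_i\to+\infty$. The decay is uniform in $U$ and locally uniform in $\Lambda$. Thus $[Q^d]M$ converges absolutely and is continuous in $\Lambda$, and we may assume that the $\lambda_j$ are distinct.

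Integrate over $U$ using \eqref{hciz}. Because $\Delta(e^y)$ is antisymmetric, the $N!$ terms of $\det(e^{y_iz_j})$ contribute equally. With $C=\prod_j\sqrt{2\pi}\,w_j^{z_j}e^{-w_j}$, we get
\begin{equation}\label{eig}
C\,\Delta(z)\,[Q^d]M=\int_{\mathbb R^N}\frac{(1+\sum_je^{-y_j})^d}{d!}\;\Delta(e^y)\prod_je^{(z_j+\frac12)y_j-e^{y_j}}\,dy_j .
\end{equation}
For $d=0$, write $\Delta(e^y)=\det(e^{(k-1)y_j})$ and use Euler's integral $\Gamma(a)=\int_{\mathbb R}e^{ay-e^y}dy$. The right side becomes
\[
\det\big(\Gamma(z_j+k-\half)\big)_{j,k=1}^N=\Delta(z)\prod_j\Gamma(z_j+\half)=A_\varnothing(z),
\]
because $\Gamma(u+k-\half)/\Gamma(u+\half)$ is a monic polynomial of degree $k-1$. Multiplying the integrand by $e^{-y_j}$ replaces $z_j$ by $z_j-1$. So for general $d$ the right side of \eqref{eig} is $(1+D)^dA_\varnothing/d!$. Now apply \eqref{iter} and divide by $C\Delta(z)$.
\end{proof}

\subsection{The generating function}\label{gw}

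We claim that
\begin{equation}\label{tausum}
\tau=\sum_\mu Q^{|\mu|}f_\mu^2\,E_\mu,\qquad
E_\mu=\exp\sum_{k\ge0}\frac{\hbar^kt_k}{(k+1)!}\,p_{k+1}(\mu;n).
\end{equation}
At $\theta=0$ this is \eqref{OP}. By \eqref{pk} we have $p_0=n$ and $\partial_np_{k+1}=(k+1)p_k$, so each $E_\mu$ satisfies the string equation \eqref{string}. That equation is linear, and it determines a power series in $\theta$ from its value at $\theta=0$. This proves \eqref{tausum}.

Now substitute $t_k=\hbar\,k!\Tr\Lambda^{-k-1}$. This gives
\[
E_\mu=\prod_{j=1}^N\exp\sum_{k\ge1}\frac{p_k(\mu;n)}{k\,w_j^k}.
\]
On the other hand, \eqref{Gmu} reads
\[
\Gamma_\mu(w-n)=\Gamma(w-n+\half)\prod_{i=1}^{\ell(\mu)}\frac{1-(n-i+\half)/w}{1-(n+x_i)/w}.
\]
Expand the gamma function by \eqref{stirling}, and the finite product by $-\log(1-a/w)=\sum_{k\ge1}a^k/(kw^k)$. These produce the Bernoulli term and the sum over $i$ in \eqref{pk}, respectively. Hence
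\begin{equation}\label{asym}
\prod_{j=1}^N\frac{\Gamma_\mu(w_j-n)}{\sqrt{2\pi}\,w_j^{w_j-n}e^{-w_j}}\sim E_\mu .
\end{equation}
So the expansion of the finite sum \eqref{exactf} is the coefficient of $Q^d$ in \eqref{tausum}, partition by partition. This proves Theorem~\ref{main}.\qed

\section{Two complements}\label{complements}

\subsection{Numerical values of $q$}\label{numq}

The theorem also holds without expanding in $q$. Let $M^+$ be \eqref{M} with the integral restricted to positive semidefinite $Y$.

\begin{proposition}
Substitute $t_k=\hbar\,k!\Tr\Lambda^{-k-1}$ in $\tau$. Then $e^{-Q}\tau$ is a power series in the $\lambda_j^{-1}$ whose coefficients are polynomials in $q$. For every fixed $q\in\mathbb C$ we have $M^+\sim\tau$. If $\Re q\le0$, then also $M\sim\tau$.
\end{proposition}

\begin{proof}
Let $I(\phi)$ be the right side of \eqref{shifted} with $e^{Q(1+S)}$ replaced by a function $\phi(Y)$. Put $G_d=[Q^d](e^{-Q}\tau)$. Theorem~\ref{main} gives $I(S^d)/d!\sim G_d$.

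Section~\ref{integral} shows that $I(S^d)=D^dA_\varnothing/(C\Delta(z))$. By \eqref{stirling}, this is $O(r^{-d})$ as $r\to\infty$ along any ray $w_j=ra_j$ with distinct $a_j>0$. So $G_d$ has no terms of degree less than $d$. This proves the first claim. It also shows that $I(S^d)=O(\lambda_{\min}^{-d})$ without the restriction to a ray.

For $M$, let $\chi=1$. For $M^+$, let $\chi$ be the indicator function of the shifted domain $Y\ge-\log\hbar$. The quantity to be expanded is $e^QI(\chi e^{QS})$. In both cases $\chi e^{QS}$ is bounded, and $\chi=1$ wherever $S\le\hbar$. Treating $S\le\hbar$ and $S>\hbar$ separately, we find constants $c_K$ such that
\[
\Big|\chi e^{QS}-\sum_{d<K}\frac{(QS)^d}{d!}\Big|\le c_KS^K\qquad\text{for all }Y.
\]
The measure $d\rho$ is positive, and taking the absolute value of the weight in $I$ just replaces $\theta$ by $\Re\theta$. Hence $I(\chi e^{QS})=\sum_{d<K}Q^dI(S^d)/d!+O(\lambda_{\min}^{-K})$, which gives the remaining claims.
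\end{proof}

\subsection{The theory relative to one point}

Define $\tau^{\rm rel}$ like $\tau$, using the invariants relative to one point in the conventions of \cite{OP1}. A ramification profile $\eta$ is given the weight $\prod_i\eta_is_{\eta_i}$ in place of $q^d$. Define $M^{\rm rel}$ by \eqref{M}, with $qe^{-Y}$ replaced by $\sum_{m\ge1}s_me^{-mY}$ and $q/\hbar^2$ replaced by $s_1/\hbar^2$.

\begin{theorem}[{\cite[Theorem 2]{A}}]
Coefficientwise in $s_1,s_2,\dots$, we have $M^{\rm rel}\sim\tau^{\rm rel}$ at $t_k=\hbar\,k!\Tr\Lambda^{-k-1}$.
\end{theorem}

\begin{proof}
Let $\chi^\mu_\eta$ be the irreducible characters of the symmetric group, and let $\mathfrak z_\eta$ be the order of the centralizer of a permutation of cycle type $\eta$. By \cite[Theorem 1]{OP1}, the relative invariants are given by \eqref{OP} with $f_\mu^2$ replaced by $f_\mu\chi^\mu_\eta/\mathfrak z_\eta$, and with $2g-2=\sum_ik_i-|\eta|-\ell(\eta)$. The string equation is unchanged. Put $\sigma_m=s_m/\hbar^{m+1}$ and $c_\eta=\mathfrak z_\eta^{-1}\prod_i\eta_i\sigma_{\eta_i}$. As in Section~\ref{gw},
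\[
\tau^{\rm rel}=\sum_\eta c_\eta\sum_{|\mu|=|\eta|}\chi^\mu_\eta f_\mu E_\mu .
\]
Define commuting operators by $(T_mF)(z)=\delta_{m,1}F(z)+\sum_jF(z-me_j)$. As in Section~\ref{integral},
\[
C\Delta(z)\,M^{\rm rel}=\exp\Big(\sum_m\sigma_mT_m\Big)A_\varnothing=\sum_\eta c_\eta\Big(\prod_iT_{\eta_i}\Big)A_\varnothing ,
\]
where the integral for the $\eta$-term converges when all $\Re z_j>|\eta|-\half$. By \eqref{asym}, it remains to show that
\begin{equation}\label{MN}
\Big(\prod_iT_{\eta_i}\Big)A_\varnothing=\sum_{|\mu|=|\eta|}\chi^\mu_\eta A_\mu .
\end{equation}

Repeat the proof of Lemma~\ref{box} with $L\ge\ell(\mu)+m$ and
\[
R_m(u)=\prod_{r=1}^m\frac1{u+L+\half-r}\;\prod_{i=1}^L\frac{u-x_i}{u-x_i-m}\;\prod_{j=1}^N\frac{u-z_j-m}{u-z_j}.
\]
The first $m$ denominators cancel against the factors $u-x_{L+1-r}$. The residue at $x_i+m$ is $mA(x+me_i;z)/A(x;z)$, and the residue at $z_j$ is $-mA(x;z-me_j)/A(x;z)$. Since $R_m(u)=u^{-m}+O(u^{-m-1})$, the residues sum to $\delta_{m,1}$. Hence
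\[
T_mA_\mu=\sum_{i=1}^LA(x+me_i;z)=\sum_\nu(-1)^{\operatorname{ht}(\nu/\mu)}A_\nu .
\]
Here $\nu/\mu$ runs over the border strips of size $m$, and $\operatorname{ht}$ is the number of rows minus one. The second equality follows by sorting $x+me_i$ into decreasing order, since $A(x;z)$ is antisymmetric in $x$. Iterating and applying the Murnaghan--Nakayama rule \cite[Ch.~I]{Mac} gives \eqref{MN}.
\end{proof}

\end{document}
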